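\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\runin}[1]{\bigskip\noindent{\bf #1:}\par\medskip}
\newcommand{\done}{\hspace{\fill}$\Box$}
\begin{document}

\begin{center}
{\Large\bf AUTOMORPHISMS AND SELF-EMBEDDINGS OF COMPUTABLE LINEAR ORDERS WITH FINITE BLOCKS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Mathematics Subject Classification}: 03D45 (primary), 03C57 (secondary) \\
{\it Keywords and phrases}: computable linear order, $\eta$-like order, Kierstead's conjecture, self-embedding, Dushnik--Miller theorem

\heading{Abstract}

An infinite linear order is $\eta$-like if all of its blocks are finite. We prove Kierstead's conjecture for all such orders: a computable $\eta$-like linear order has a computable copy with no non-trivial $\Pi_1$ automorphism if and only if it has no interval of type $\eta$. We also show that every computable $\eta$-like linear order with no strongly $\eta$-like interval has a computable copy all of whose non-trivial self-embeddings compute $\emptyset''$. Since $\emptyset''$ computes a non-trivial self-embedding of every infinite computable linear order, this determines exactly which oracles suffice for the Dushnik--Miller theorem, and closes the gap left by Downey, Jockusch, and Miller.

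\heading{Introduction}

When every computable copy of a structure has an effective symmetry, one hopes to find the reason in the isomorphism type. The model for such results in linear orders is the theorem of Schwarz [1984]: all computable copies of a computable linear order have non-trivial computable automorphisms exactly when the order has an interval of type $\eta$, the type of the rationals. When the structural reason is absent, one asks how complicated the symmetries can be made by a suitable choice of copy. We take up these questions, for $\Pi_1$ automorphisms and for self-embeddings, in the class of linear orders with finite blocks.

Our computable linear orders have universe $\mathbb{N}$. An {\it interval} is a convex subset. Two elements lie in the same {\it block} if only finitely many elements lie between them. An infinite order is {\it $\eta$-like} if its blocks are finite, in which case they are densely ordered. It is {\it strongly $\eta$-like} if their sizes are bounded. In particular, strongly $\eta$-like intervals are infinite by definition. A self-embedding is {\it non-trivial} if it is not the identity, and {\it strongly non-trivial} if it sends some element to a different block. A function is $\Pi_1$ if its graph is.

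Kierstead [1987] conjectured that all computable copies of a computable linear order have strongly non-trivial $\Pi_1$ automorphisms exactly when the order has an interval of type $\eta$. He verified this for $2\cdot\eta$, and Downey and Moses [1989] did so for discrete orders. Harris, Lee, and Cooper [2016] proved it for the $\eta$-like orders of the form $\sum_{q\in\mathbb{Q}}F(q)$ with $F$ limitwise monotonic in $\emptyset'$, and Wu and Zubkov [2018] allowed $F$ to take the value $\omega^\star+\omega$ as well. Not every computable $\eta$-like order has this form (Downey, Kach, and Turetsky [2012]; doubling each element of their example gives one with no interval of type $\eta$). Ng and Zubkov [2019] refuted the unrestricted conjecture, using blocks of type $\omega^\star+\omega$. That left the $\eta$-like case undecided, and they exhibited an obstacle there too: an order with blocks of size at most four and no interval of type $\eta$, in which no $\Delta_2$ change of copy removes all non-trivial $\Pi_1$ automorphisms. Our first theorem implies that {\it the conjecture holds for every $\eta$-like order}.

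Dushnik and Miller [1940] showed that every countably infinite linear order has a non-trivial self-embedding. For a computable order their argument produces one computable in $\emptyset''$. Downey and Lempp [1999] showed that $\emptyset'$ can be necessary. Downey, Jockusch, and Miller [2006] built a discrete order all of whose non-trivial self-embeddings have PA degree relative to $\emptyset'$, and, by a $\mathbf{0}'''$ argument, an $\eta$-like order with no non-trivial $\Delta_2$ self-embedding (see also Lempp, Morozov, McCoy, and Solomon [2003]). These results leave open whether $\emptyset''$ is ever necessary. In another direction, Downey, Kastermans, and Lempp [2009] proved that each computable $\eta$-like order with no strongly $\eta$-like interval has a computable copy with no non-trivial {\it computable} self-embedding. Moses [2011] extended this to orders with densely ordered, possibly infinite, blocks. Our second theorem implies that {\it $\emptyset''$ is necessary, in a suitable copy of every order covered by the theorem of Downey, Kastermans, and Lempp}.

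The two proofs are independent. The first defeats an automorphism by making it match elements at different positions in their blocks, an idea present in Kierstead [1987] and in Harris, Lee, and Cooper [2016]; the latter also consider uniformly $\Delta_2$ families of graphs. What is new is a method of copying an arbitrary $\eta$-like order that leaves us free to choose the end at which a block grows. The second proof absorbs the debris of wrong guesses into large blocks, as in Downey, Kastermans, and Lempp [2009] and Moses [2011], and approximates block sizes much as in Harris [2015]. What is new there is to absorb everything built so far into a predetermined number of blocks, and to do so very late.

\heading{The Main Results}

\runin{THEOREM 1}

{\it Let $L$ be a computable $\eta$-like linear order without endpoints, and let $G_0,G_1,\ldots$ be a uniformly $\Delta_2$ sequence of binary relations on $\mathbb{N}$. Then $L$ has a computable copy $M$ such that any automorphism of $M$ whose graph is one of the $G_e$ fixes every element of every block of size greater than one.}

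\runin{PROOF}

A finite interval of $L$ may look infinite for a long time, and an element put into $M$ cannot be taken back. We therefore keep $M$ strictly behind $L$ in every interval not currently believed to be empty. When an interval appears to be finite, we do not make up the shortfall inside it. We put the missing elements at one end of the surrounding block, and use the choice of end to diagonalize.

\runin{\textit{Preliminary Definitions}}

Let $L^s$ be the suborder of $L$ on $\{0,\ldots,s\}$, and let $G_e^s$ be a uniformly computable approximation converging pointwise to $G_e$. At each moment $M$ is a finite linear order. A new element is always the least unused number, and its place in the order is fixed when it is inserted.

A {\it map} is an order-preserving injection $p$ from a subset of the current $M$ into $L^s$. It has a {\it gap} between each two consecutive elements $x,x'$ of its domain. The {\it $M$-side} of this gap consists of the current elements of $M$ strictly between $x$ and $x'$. Its {\it $L$-side} consists of all elements of $L$ strictly between $p(x)$ and $p(x')$. There are also two outer gaps, with sides defined in the same way; the empty map has just one gap. A gap is {\it infinite} if its $L$-side is infinite. Outer gaps are infinite because $L$ has no endpoints. The {\it surplus} of a gap at stage $s$ is
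\[
|\,\text{$L$-side}\cap L^s\,|\;-\;|\,\text{$M$-side}\,|.
\]

When a map is defined, each of its gaps is declared {\it open} or {\it closed}. The map is currently {\it sound} if every open gap has positive surplus, and every closed gap has empty $M$-side and no element of $L^s$ on its $L$-side. Cutting $\dom p$ at the open gaps divides it into {\it segments}. The {\it position} of $x$ under $p$ is the number of elements to the left of $x$ in its segment.

There are two moves leading from a sound map $p$ to a new map $q$. In both, gaps that are not mentioned keep their status.

\begin{itemize}
\item {\it Splitting.} In an open gap, choose $a\in L^s$ on the $L$-side and $x$ on the $M$-side. The element $x$ may be newly inserted for the purpose. Let $q=p\cup\{(x,a)\}$, and declare both gaps next to $x$ open.

\item {\it Growing over $R$.} Here $R$ is a convex subset of $L^s$ that meets $\ran p$ but is not contained in it. Let $X=p^{-1}(R)$, and let $H$ be the convex hull of $X$ in the current $M$. Then $|H|<|R|$. Indeed, if some gap between elements of $X$ is open, this follows from soundness; otherwise $H=X$, and it follows from $R\not\subseteq\ran p$.

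Enlarge $H$ by $|R|-|H|$ new elements, placed either all immediately to its left or all immediately to its right. These are the two {\it versions} of the move. Let $q$ map the enlarged set onto $R$ in order, and agree with $p$ on $\dom p\setminus X$. Declare the gaps inside the enlarged set closed and the two gaps flanking it open.
\end{itemize}

Both moves enlarge the domain and the range, although growing may change values on $X$. Splitting changes the position of no element of $\dom p$. Suppose that both versions of a growing move give sound maps. The gaps of $p$ flanking $X$ then have elements of $L^s$ on their $L$-sides, so they are open. Hence elements of $\dom p\setminus X$ keep their positions. On the other hand, the two versions give each element of $X$ positions that differ by $|R|-|H|>0$. Since distinct elements of one segment have distinct positions, we obtain:

\begin{itemize}
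\item[$(*)$] If $x\neq y$ are in $\dom p$ and at least one of them is in $X$, then at least one version gives $x$ and $y$ different positions.
\end{itemize}

At each moment we have a finite list of maps $p_0,\ldots,p_n$. The {\it task} of $p_{n+1}$ is to have $i$ in its range if $n=2i$, and to have $i$ in its domain if $n=2i+1$. In the second case $i$ is already in $M$, because $\ran p_n$ contains $0,\ldots,i$.

Each map after $p_0$ is obtained by a numbered {\it plan}. Plan $0$ is to keep $p_n$ unchanged if it already performs the task, and otherwise to split. Plan $j>0$ is to grow over $R_j$, the finite set with canonical index $j$. Suppose that $p_1,\ldots,p_n$ were obtained by plans $j_1,\ldots,j_n$. A move from $p_n$ under plan $j$ is {\it permitted} if

\begin{itemize}
\item[(a)] the resulting map is sound and performs the task, and
\item[(b)] every gap of any of $p_0,\ldots,p_n$ that receives a new element of $M$ is left with surplus greater than $\max\{j_1,\ldots,j_n,j\}$.
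\end{itemize}

\noindent
Plan $0$ is {\it available} if some move under it is permitted. Plan $j>0$ is available if growing over $R_j$ is defined and both versions are permitted. The finite set of available plans can be computed at each stage.

Finally, let $q$ result from a move on $p_n$. Its {\it $e$-score} is the least code of a pair $(x,y)\in G_e$ such that $x,y\in\dom p_n$ and $x,y$ have different positions under $q$. It is $\infty$ if there is no such pair. Notice that only elements of the {\it old} domain are considered.

\runin{\textit{The Construction}}

At stage $0$, $M$ is empty and $p_0$ is the empty map, with its gap open. At stage $s>0$ perform these steps.

\begin{itemize}
\item[1:] Call a map $p_{n+1}$ on the list {\it refuted} if an element of $L^s$ lies on the $L$-side of one of its closed gaps, or if $G_e^s$ and $G_e^{s-1}$ differ on $(\dom p_n)^2$ for some $e\leq n$. Discard the first refuted map, if any, and all later maps. No element is removed from $M$.

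\item[2:] Let $p_n$ be the last remaining map. If no plan is available, end the stage. Otherwise let $j$ be the least available plan. If $j=0$, define $p_{n+1}$ by the first permitted move under that plan.

\item[3:] If $j>0$, compute for each version the sequence of its $e$-scores for $e=0,\ldots,n$, using $G_e^s$ in place of $G_e$. Define $p_{n+1}$ by the version with the lexicographically smaller sequence, taking the left version in a tie.
\end{itemize}

\runin{\textit{Final Verification}}

By (b), no element is inserted into a closed gap of a listed map, and open gaps keep positive surplus. So all maps that survive step 1 are sound, and the construction is well defined.

\medskip\noindent
{\it Claim 1. Each $p_n$ is eventually defined and never again discarded.}

Suppose that $p_0,\ldots,p_n$ have become permanent, and that the approximations to $G_0,\ldots,G_n$ have settled on $(\dom p_n)^2$. We consider only later stages.

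The closed gaps of a permanent map have empty $L$-sides. So a permanent growing move is made over a finite set that is convex in $L$, and hence lies in one block. It follows that, for $k\leq n$ and $x\in\dom p_k$, the elements $p_k(x)$ and $p_n(x)$ are in the same block. Each gap of $p_n$ lies, on the $M$-side, within a gap of $p_k$. We conclude that {\it if the former is infinite, so is the latter}: it is either an outer gap or has its two ends mapped to different blocks.

Assume that no definition of $p_{n+1}$ is permanent. A definition by plan $0$ would be permanent, since it creates no closed gap. A definition by plan $j>0$ can now be discarded only because $R_j$ is no longer convex in $L^s$, and then plan $j$ is never available again. Thus each plan is used at most once more for $p_{n+1}$.

Fix $w$. From some stage on, $p_{n+1}$ is either undefined or obtained by a plan greater than $w$. By (b), every later insertion into a gap of $p_0,\ldots,p_n$ leaves that gap with surplus greater than $w$. This applies to insertions made for maps beyond $p_{n+1}$ as well. Surplus decreases only through insertions, and an infinite gap that receives no more insertions has surplus tending to infinity. Since $w$ was arbitrary,
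\begin{center}
{\it the surplus of every infinite gap of $p_0,\ldots,p_n$ tends to infinity.}
\end{center}
In particular, for a fixed plan, condition (b) holds at all large stages for moves that insert a bounded number of elements, all into infinite gaps of $p_n$.

We now find a single plan that is available at all large stages at which $p_{n+1}$ needs to be defined. If $p_n$ already performs the task, plan $0$ will do. Otherwise there are four cases.

\begin{itemize}
\item {\it The task concerns $i\in L$, and the block $B$ of $i$ meets $\ran p_n$.} Grow over $B$. The two gaps flanking $p_n^{-1}(B)$ are infinite, and either version inserts at most $|B|$ elements, all into one of them. So (b) eventually holds. Each flanking gap of the new map has the same $M$-side as the old flanking gap had, and has lost at most $|B|$ elements from its $L$-side. So (a) eventually holds too.

\item {\it The task concerns $i\in M$, and the gap containing $i$ is not infinite.} The ends of this gap are mapped into one block $B$. The gap is open, so $B\not\subseteq\ran p_n$. Grow over $B$. This puts $i$ in the domain, and both versions are eventually permitted as in the previous case.

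\item {\it The task concerns $i\in L$, and the block of $i$ misses $\ran p_n$.} The $L$-side of the gap containing $i$ is infinite on both sides of $i$. Let $\ell$ and $r$ count its elements in $L^s$ to the left and right of $i$, and let $m$ be the size of the $M$-side. At large stages $\ell,r\geq1$ and the surplus is at least $3$. So $m=u+v$ for some $0\leq u<\ell$ and $0\leq v<r$. Insert a new element after the first $u$ elements of the $M$-side and map it to $i$. This split is permitted at all large stages.

\item {\it The task concerns $i\in M$, and the gap containing $i$ is infinite.} Let $u$ count the elements of the $M$-side to the left of $i$. Once the surplus is at least $2$, it is a permitted split to map $i$ to the $(u+2)$nd element from the left among the elements of $L^s$ on the $L$-side.
\end{itemize}

Since we always use the least available plan, $p_{n+1}$ is defined infinitely often by plans below a fixed bound. This contradicts the fact that each plan is used at most once more, and proves Claim 1.

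\medskip

From now on $p_n$ denotes the permanent map, and {\it move $n$} is the move that produced the permanent $p_{n+1}$. By step 1, any scores used in that move were the true scores.

\medskip\noindent
{\it Claim 2. The maps $p_n$ converge pointwise to an isomorphism from $M$ onto $L$.}

The domains increase to $M$ and the ranges increase to $L$. In particular $M$ has universe $\mathbb{N}$ and is computable. For each $x$, the block $B$ containing $p_n(x)$ does not depend on $n$. As $B$ is finite, $B\subseteq\ran p_n$ for all large $n$. After that no growing move can involve $B$, so $p_n(x)$ is constant and $p_n^{-1}(B)$ is a fixed set mapped onto $B$. The limit is therefore total, order-preserving, and onto. This proves Claim 2.

\medskip

Call a block of $M$ {\it complete in $p_n$} if the corresponding block of $L$ is contained in $\ran p_n$. A complete block is a segment of $p_n$, so the positions of its elements under $p_n$ are their true positions in the block. It is disjoint from the set $X$ of every subsequent growing move. Let $v_e(n)$ be the $e$-score of $p_{n+1}$.

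\medskip\noindent
{\it Claim 3. For each $e$ there is an $N$ such that, for all $n\geq N$, we have $v_e(n)\leq v_e(n-1)$, and move $n$, if it is a growing move, uses a version of least $e$-score. Moreover, in all but finitely many growing moves the two versions have equal $e$-scores.}

We use induction on $e$. Choose $N>e$ so large that, from move $N$ on, the two versions always have equal $e'$-scores for all $e'<e$. Step 3 then chooses a version of least $e$-score. Let $n\geq N$, and suppose that $v_e(n-1)$ is the code of $(x,y)$. Then $x$ and $y$ have different positions under $p_n$. They keep these positions unless move $n$ is a growing move with $x$ or $y$ in $X$, and in that case $(*)$ applies. Either way $v_e(n)\leq v_e(n-1)$.

So $v_e(n)$ is eventually constant, with value $v\in\mathbb{N}\cup\{\infty\}$. In every sufficiently late growing move both versions have $e$-score at least $v$. If $v=\infty$, the two scores are equal. If $v$ codes $(x,y)$, then once the blocks of $x$ and $y$ are complete, neither version alters their positions, and both scores equal $v$. This proves Claim 3.

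\medskip

Now suppose that $G_e$ is the graph of an automorphism $f$ of $M$, and take $N$ as in Claim 3. An automorphism preserves position within blocks, so the limit of $v_e(n)$ cannot be finite. Hence $v_e(n)=\infty$ for all $n\geq N$.

Assume that $f$ moves an element of a block $C$ with $|C|>1$. As $C$ is finite, $f(C)\neq C$, and so the blocks $f^k(C)$ are all distinct. Choose $k$ such that neither $f^k(C)$ nor $f^{k+1}(C)$ is complete in $p_N$, and let $n\geq N$ be least such that both are complete in $p_{n+1}$. A move adds elements of only one block to the range. Thus one of these two blocks is complete in $p_n$, and move $n$ completes the other. The element added by a split is a segment by itself, so a split cannot complete a block of size greater than one. Move $n$ is therefore a growing move, and its non-empty set $X$ lies in the block being completed.

Take $x\in X$, and let $y$ be whichever of $f(x)$ and $f^{-1}(x)$ lies in the other block. Then $x,y\in\dom p_n$, and one of $(x,y)$ and $(y,x)$ is in $G_e$. By $(*)$, some version has finite $e$-score. So $v_e(n)$ is finite, a contradiction. \done

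\bigskip

Call a subset of a linear order {\it separated} if no two of its elements are in the same block.

\runin{THEOREM 2}

{\it Let $L$ be a computable $\eta$-like linear order without endpoints and with no strongly $\eta$-like interval. Then $L$ has a computable copy $M$ such that $\emptyset''\leq_T D$ whenever some infinite separated subset of $M$ is computably enumerable in $D$.}

\runin{PROOF}

Let $W_e$ be the $e$th computably enumerable set, and $W_{e,k}$ the finite part of it enumerated in $k$ steps. Let $m(e)$ be the least $k$ such that either $W_e$ is infinite or $W_e=W_{e,k}$.

Any function $g$ with $g(e)\geq m(e)$ for all $e$ computes $\emptyset''$. To see this, take a computable $u$ with $W_{u(i)}=\{0\}$ if $i\in\emptyset'$ and $W_{u(i)}=\emptyset$ otherwise. Then $i\in\emptyset'$ exactly when $W_{u(i),g(u(i))}\neq\emptyset$, so $g$ computes $\emptyset'$. Further, $W_e$ is finite exactly when $W_e=W_{e,g(e)}$, which $g$ can now decide. The index set of the finite sets has the degree of $\emptyset''$.

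It is therefore enough to build $M\cong L$ in stages so that, for every $e$,

\begin{itemize}
\item[$(**)$] the elements inserted before stage $m(e)$ lie in fewer than $2^{2e+1}$ blocks of $M$.
\end{itemize}

\noindent
For then, given an enumeration of an infinite separated set, we list $2^{2e+1}$ of its elements and let $g(e)$ be the last stage at which one of them was inserted. By $(**)$, $g(e)\geq m(e)$.

\runin{\textit{Preliminary Definitions}}

The blocks of $M$ will be indexed by the dyadic rationals in $(0,1)$. We divide the levels of the tree $\mathbb{N}^{<\omega}$ into consecutive {\it rounds}. Round $e$, for $e=0,1,\ldots$, consists of the following levels, in this order:
\begin{itemize}
\item one {\it waiting level};
\item one {\it gathering level} for each $q\in(0,1)$ with reduced denominator $2^{2e+1}$;
\item one {\it seeding level} for each $q\in(0,1)$ with reduced denominator $2^{2e+2}$.
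\end{itemize}
If $q$ has reduced denominator $2^i$, put $q^-=q-2^{-i}$ and $q^+=q+2^{-i}$. Each of these is $0$, $1$, or the rational of an earlier level, and no rational of an earlier level lies strictly between them. In phrases such as ``between the blocks for $q^-$ and $q^+$'', the indices $0$ and $1$ impose no bound.

We first describe the blocks of $L$ to be copied. Suppose that we are given positive integers $d_q$, with $d_q=1$ at seeding levels. Define blocks $B_q$ by recursion on levels. Let $I_q$ be the interval of $L$ strictly between $B_{q^-}$ and $B_{q^+}$. It is an infinite union of blocks, so by hypothesis it contains arbitrarily large blocks. Let $X_q$ be the convex subset of $I_q$ of size $d_q$ with least canonical index, and let $B_q$ be the block containing $X_q$.

The $B_q$ are ordered as their indices are, and they exhaust $L$. For otherwise let $a$ be the numerically least element omitted, and choose a round before which all smaller numbers are covered. Then $a$ is the numerically least element of $I_q$ for some seeding level $q$ of that round, and so $X_q=\{a\}$. Thus, {\it however the $d_q$ are chosen},
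\[
L=\sum_q B_q .
\]

Next we approximate the sizes of these blocks. A {\it record} for the level of $q$ lists $q$, a number $d_q$, and a pair $(d_r,b_r)$ for each rational $r$ of an earlier level. It is {\it correct} if $b_r=|B_r|$ for all these $r$, where the $B_r$ are determined by the listed numbers $d_r$.

The oracle $\emptyset'$ decides whether a finite set is convex in $L$. Given a correct record, it can therefore find each $X_r$ in turn, then $B_r$ as the convex set of size $b_r$ containing $X_r$, and finally $X_q$. Given also $k$, it can go on to search for a finite convex set that contains $X_q$ and has more than $d_q+k$ elements. For an arbitrary record $z$, let $P(z,k)$ say that this oracle procedure does not halt. This is a $\Pi_2$ predicate. For a correct record, the least $k$ satisfying it is $|B_q|-d_q$.

The record for the waiting level of round $e$ just names that level. For this record let $P(z,k)$ be the $\Pi_2$ statement that $W_e$ is infinite or $W_e=W_{e,k}$. The least $k$ satisfying it is $m(e)$.

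Choose a computable $Q$ such that $P(z,k)$ holds exactly when $Q(z,k,t)$ holds for infinitely many $t$. Let $h(z,t)$ be the least $k\leq t$ with $Q(z,k,t)$, or $t$ if there is none. Then $h(z,t)\leq t$, and $\liminf_t h(z,t)$ is the least $k$ with $P(z,k)$ whenever there is one.

A node of length $n$ works at level $n$, and $\sigma k$ denotes the child of $\sigma$ with outcome $k$. A node is {\it to the right} of another if the two are incomparable and it has the larger entry where they first differ. At each moment finitely many nodes are {\it live}; initially only the root is. If $\sigma$ works at the level of $q$, each live child $\sigma k$ owns a finite non-empty set $C(\sigma k)\subseteq M$, its {\it cluster}, which is unchanged while that child remains live. Along $\sigma k$ and its extensions, this is called the {\it cluster for $q$}.

\runin{\textit{The Construction}}

At stage $s$ start at the root and descend through $s$ levels, performing these steps at each node $\sigma$.

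\begin{itemize}
\item[1:] Let $t$ be the number of times $\sigma$ has chosen an outcome since it last became live. If $t=0$, choose $k=0$. Otherwise choose $k=h(z,t)$, where $z$ is the record for this level. At the level of $q$ the record is read off as follows. Put $d_q=|C(\sigma0)|$. If the proper initial segment $\rho$ of $\sigma$ works at the level of $r$, put $d_r=|C(\rho0)|$ and let $b_r$ be the size of the cluster for $r$ along $\sigma$.

\item[2:] All nodes to the right of $\sigma k$ cease to be live and give up their clusters. The elements remain in $M$.

\item[3:] If $\sigma k$ is not live, make it live. If in addition $\sigma$ works at the level of a rational $q$, give $\sigma k$ a cluster as follows.
\begin{itemize}
\item If $k=0$, insert a new element immediately to the right of the cluster for $q^-$ along $\sigma$ (at the left end of $M$ if $q^-=0$). At a seeding level, $C(\sigma0)$ consists of this element alone. At a gathering level, it consists of {\it all} current elements of $M$ between the clusters for $q^-$ and $q^+$ along $\sigma$.
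\item If $k>0$, let $j<k$ be greatest such that $\sigma j$ is live. Insert $k-j$ new elements immediately to the right of $C(\sigma j)$. Let $C(\sigma k)$ consist of $C(\sigma j)$ and these elements.
\end{itemize}

\item[4:] Pass to $\sigma k$.
\end{itemize}

The node $\sigma0$ becomes live the first time $\sigma$ chooses an outcome, and ceases to be live only when $\sigma$ does. So the clusters in step 1 and the number $j$ in step 3 exist. Also $C(\sigma k)$ contains $C(\sigma0)$ and has exactly $k$ more elements. The live nodes are closed under initial segments, and every outcome chosen at stage $s$ is at most $s$.

\runin{\textit{Final Verification}}

\noindent
{\it Claim 1. At every moment:
\begin{itemize}
\item[(i)] the cluster of each live node is convex in $M$;
\item[(ii)] the clusters along any live node are disjoint and are ordered as their rationals are;
\item[(iii)] if $\rho$ and $\tau$ are live nodes with clusters and $\tau$ is to the right of $\rho$, then $C(\rho)$ is contained in or disjoint from $C(\tau)$.
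\end{itemize}}

Call a set {\it uncut} if every cluster of a live node is contained in it or disjoint from it. By (ii) and (iii), $C(\tau)$ is uncut whenever no live node is to the right of $\tau$. Inserting elements immediately to the right of an uncut cluster, or at the left end of $M$, preserves the convexity of all clusters.

We need only check step 3. When $\sigma k$ becomes live, no other live node extends it or lies to its right. So the clusters along $\sigma$ are uncut. If $k>0$, then $C(\sigma j)$ is uncut too, by the choice of $j$. The insertions therefore preserve (i) for the old clusters. The new cluster is convex and lies between those for $q^-$ and $q^+$, which gives (i) and (ii).

For (iii) we show that the new cluster is uncut. This is clear if it is a single new element, or $C(\sigma j)$ together with new elements. The remaining case is $k=0$ at a gathering level. An old cluster that met the new one without being contained in it would, by convexity, also meet the cluster for $q^-$ or for $q^+$. That is impossible, since those clusters are uncut. This proves Claim 1.

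\medskip\noindent
{\it Claim 2. There is an infinite path whose nodes are visited infinitely often and are eventually live forever, with the following properties. Its outcome at the waiting level of round $e$ is $m(e)$. If $\sigma$ is its node at the level of $q$, and $d_q$ is the final size of $C(\sigma0)$, then the final cluster $C_q$ for $q$ along the path has size $|B_q|$.}

Suppose that the path has been found as far as $\sigma$. After $\sigma$ becomes live for the last time, its counter $t$ runs through all natural numbers. For $t>0$ it uses one fixed record $z$, which at the level of a rational is correct by induction. Let $k=\liminf_t h(z,t)$. This is $m(e)$ at the waiting level of round $e$, and $|B_q|-d_q$ at the level of $q$. The outcome $k$ is chosen infinitely often, and smaller outcomes only finitely often. So $\sigma k$ is visited infinitely often and is eventually live forever. At the level of $q$ its cluster has size $d_q+k=|B_q|$. Note that $d_q=1$ at seeding levels, as required. This proves Claim 2.

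\medskip

Let $\tau$ be the node of this path just below the waiting level of round $e$, and let $s_e$ be the stage at which $\tau$ becomes live for the last time. Its last entry is $m(e)$ and its length exceeds $e$, so $s_e\geq\max\{m(e),e\}$. From that moment the clusters along $\tau$ are final, and all proper extensions of $\tau$ receive their final clusters later.

Consider an element $x$ inserted before stage $s_e$. Either $x\in C_r$ for some $r$ from a round before $e$, or $x$ lies between $C_{q^-}$ and $C_{q^+}$ for a gathering level $q$ of round $e$. In the second case $x$ belongs to the final $C(\sigma0)$, where $\sigma$ is the node of the path at that level, and hence to $C_q$. So all elements inserted before stage $s_e$ lie in the $2^{2e+1}-1$ sets $C_q$ for which $q$ has denominator at most $2^{2e+1}$.

As $s_e\geq e$, the $C_q$ exhaust $M$. By Claims 1 and 2,
\[
M=\sum_q C_q\cong\sum_q B_q=L .
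\]
The $C_q$ are finite, convex, and densely ordered, so they are the blocks of $M$. As $s_e\geq m(e)$, we have $(**)$. \done

\bigskip

The assumption about endpoints was only a convenience.

\runin{THEOREMS 1 AND 2 EXTENDED}

{\it Both theorems hold whether or not $L$ has endpoints.}

\runin{PROOF}

Write $L=F+L_0+F'$, where $F$ and $F'$ are the first and last blocks of $L$, or are empty if there are no such blocks. Then $L_0$ is $\eta$-like, has no endpoints, and has a computable copy. Let $c=|F|+|F'|$. From a computable copy $M_0$ of $L_0$ we obtain a computable copy $M$ of $L$ by renaming each $x$ as $x+c$ and using the numbers below $c$ for $F$ and $F'$.

For Theorem 1, build $M_0$ against the relations $\{(x,y):(x+c,y+c)\in G_e\}$. This suffices, because an automorphism of $M$ fixes $F$ and $F'$ pointwise and induces an automorphism of $M_0$. For Theorem 2, note that $L_0$ has no strongly $\eta$-like interval, and that a separated subset of $M$ has at most two elements in $F\cup F'$. \done

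\bigskip

Limits of the theorems: The uniformly $\Delta_2$ sequence in Theorem 1 cannot be replaced by the class of all $\Delta_2$ relations. In any computable copy of $2\cdot\eta$, the oracle $\emptyset'$ finds the blocks, and so builds a non-trivial automorphism by going back and forth. The isomorphism in our proof is the limit of a $\Delta_2$ sequence of finite maps, and hence is $\Delta_3$. The example of Ng and Zubkov [2019] with blocks of size at most four shows that it cannot always be made $\Delta_2$. In Theorem 2, $\emptyset''$ cannot be replaced by a stronger oracle, because the numerically least elements of the blocks form an infinite separated $\Pi_2$ set.

\heading{Non-Trivial Automorphisms and Self-Embeddings}

An automorphism that maps a finite block to itself fixes it pointwise. For automorphisms of $\eta$-like orders, therefore, non-trivial and strongly non-trivial mean the same thing.

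\runin{COROLLARY 1}

Kierstead's conjecture holds for $\eta$-like orders: {\it For a computable $\eta$-like linear order $L$ the following are equivalent.
\begin{itemize}
\item[(i)] $L$ has an interval of type $\eta$.
\item[(ii)] Every computable copy of $L$ has a non-trivial computable automorphism.
\item[(iii)] Every computable copy of $L$ has a non-trivial $\Pi_1$ automorphism.
\end{itemize}}

\runin{PROOF}

Given (i), any computable copy has elements $a<b$ with $(a,b)$ of type $\eta$. A computable back-and-forth construction gives a non-trivial automorphism of $(a,b)$, which we extend by the identity. So (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). Apply the extended Theorem 1 to an effective list of all $\Pi_1$ binary relations, and let $f$ be a non-trivial $\Pi_1$ automorphism of the resulting copy $M$. Say $x<_M f(x)$; the other case is symmetric. Then $f$ moves every element of $[x,f(x)]$, so each of these elements is a block by itself. Hence $(x,f(x))$ is non-empty, dense, and without endpoints, and (i) holds. \done

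\bigskip

The same proof applies with $\Pi_1$ replaced by any larger class of graphs that has a uniformly $\Delta_2$ listing, such as the Boolean combinations of computably enumerable sets.

\runin{COROLLARY 2}

{\it Let $L$ be a computable $\eta$-like linear order.
\begin{itemize}
\item[(i)] If $L$ has a strongly $\eta$-like interval, then each of its computable copies has a non-trivial computable self-embedding.
\item[(ii)] Otherwise $L$ has a computable copy $M$ such that a set $D$ computes a non-trivial self-embedding of $M$ if and only if $\emptyset''\leq_T D$.
\end{itemize}}

\runin{PROOF}

Part (i) is well known. In a given copy choose an infinite interval $J=(a,b)$ that is a union of blocks, all of size at most $k$. Two elements of $J$ are in different blocks exactly when at least $k$ elements lie between them. Using this computably enumerable condition we can enumerate a subset of $J$ of type $\eta$. Embed $J$ computably into a proper part of this subset, and extend by the identity.

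For (ii), take $M$ from the extended Theorem 2, and let $f$ be a self-embedding of $M$ with $f(x)\neq x$. The sequence $x,f(x),f^2(x),\ldots$ is strictly monotone. Since blocks are finite, there is a $k$ such that infinitely many elements lie between $f^k(x)$ and $f^{k+1}(x)$. Applying $f$ shows that the same is true of every later pair of consecutive terms. So $\{f^j(x):j\geq k\}$ is an infinite separated set that is computably enumerable in $f$, and $\emptyset''\leq_T f$.

Conversely, the numerically least elements of the blocks form an infinite, densely ordered set computable in $\emptyset''$. So $\emptyset''$ computes an embedding of $M$ into a proper part of that set. \done

\bigskip

Finiteness of the blocks is needed in (ii). The sum of densely many copies of $\omega$ has densely ordered blocks and no strongly $\eta$-like interval. Yet in each of its computable copies the successor function is a non-trivial self-embedding computable in $\emptyset'$.

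\runin{COROLLARY 3}

The bound given by the proof of Dushnik and Miller is exact: {\it There is an infinite computable linear order all of whose non-trivial self-embeddings compute $\emptyset''$. Consequently a set computes a non-trivial self-embedding of every infinite computable linear order if and only if it computes $\emptyset''$.}

\runin{PROOF}

Partition $\mathbb{Q}$ computably into dense sets $Q_1,Q_2,\ldots$, and replace each element of $Q_k$ by $k$ consecutive elements. The result is a computable $\eta$-like order with no strongly $\eta$-like interval, so Corollary 2(ii) applies to it.

For the known upper bound, the last paragraph of the previous proof covers every computable $\eta$-like order. Any other infinite computable order has an infinite block, and so an interval of type $\omega$ or $\omega^\star$. Given the endpoint of that interval, $\emptyset''$ decides membership in it and computes the map that shifts it one step away from the endpoint and fixes everything else. \done

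\heading{References}

\begin{itemize}

\item[][2006] R.\ Downey, C.\ Jockusch, and J.\ Miller, {\it On self-embeddings of computable linear orderings}, Ann.\ Pure Appl.\ Logic {\bf 138}, 52--76

\item[][2012] R.\ Downey, A.\ Kach, and D.\ Turetsky, {\it Limitwise monotonic functions and their applications}, `Proceedings of the 11th Asian Logic Conference' (World Scientific), 59--85

\item[][2009] R.\ Downey, B.\ Kastermans, and S.\ Lempp, {\it On computable self-embeddings of computable linear orderings}, J.\ Symbolic Logic {\bf 74}, 1352--1366

\item[][1999] R.\ Downey and S.\ Lempp, {\it The proof-theoretic strength of the Dushnik--Miller theorem for countable linear orders}, `Recursion theory and complexity' (de Gruyter)

\item[][1989] R.\ Downey and M.\ Moses, {\it On choice sets and strongly non-trivial self-embeddings of recursive linear orders}, Z.\ Math.\ Logik Grundlag.\ Math.\ {\bf 35}, 237--246

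\item[][1940] B.\ Dushnik and E.\ Miller, {\it Concerning similarity transformations of linearly ordered sets}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 46}, 322--326

\item[][2015] C.\ Harris, {\it On limitwise monotonicity and maximal block functions}, Computability {\bf 4}, 119--139

\item[][2016] C.\ Harris, K.\ Lee, and S.\ B.\ Cooper, {\it Automorphisms of $\eta$-like computable linear orderings and Kierstead's conjecture}, Math.\ Log.\ Quart.\ {\bf 62}, 481--506

\item[][1987] H.\ Kierstead, {\it On $\Pi_1$-automorphisms of recursive linear orders}, J.\ Symbolic Logic {\bf 52}, 681--688

\item[][2003] S.\ Lempp, A.\ Morozov, C.\ McCoy, and D.\ R.\ Solomon, {\it On self-embeddings of computable linear orders}, `Computability and models' (Springer)

\item[][2011] M.\ Moses, {\it The block relation in computable linear orders}, Notre Dame J.\ Formal Logic {\bf 52}, no.\ 3; arXiv:0904.4286

\item[][2019] K.\ M.\ Ng and M.\ Zubkov, {\it On Kierstead's conjecture}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 372}, 3713--3753

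\item[][1984] S.\ Schwarz, {\it Recursive automorphisms of recursive linear orderings}, Ann.\ Pure Appl.\ Logic {\bf 26}, 69--73

\item[][2018] G.\ Wu and M.\ Zubkov, {\it The Kierstead's Conjecture and limitwise monotonic functions}, Ann.\ Pure Appl.\ Logic {\bf 169}, 467--486

\end{itemize}

\end{document}
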